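\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\en}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Nu}{\mathcal{V}}
\newcommand{\Rey}{\mathfrak{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

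\title{Weak and strong limits of the complete Euler system past an obstacle: sharp geometric criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the full space, a consistent approximation of the complete Euler system whose weak limit is a weak solution is known to converge strongly. We determine the smooth compact impermeable obstacles in $\R^d$, $d=2,3$, outside which this remains true. Under an energy bound alone it is true exactly for convex obstacles: outside any other obstacle there are exact weak solutions that converge weakly, but not almost everywhere, to the state of rest. If no wall pressure is lost in the limit, for instance if no kinetic energy concentrates on the wall, then strong convergence up to the wall holds exactly for obstacles admitting an expanding vector field. These include all star-shaped obstacles, and in the plane they are the obstacles without a double normal. In the full space we remove the hypotheses on the initial density and on the entropy, and replace finite energy by a sharp growth condition.
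\end{abstract}

\section{Introduction}
We study a perfect gas filling $\Om=\R^d\setminus K$, $d=2,3$. The obstacle $K$ is either empty or the closure of a bounded open set with $C^\infty$ boundary $\Gamma$, and $\Om$ is connected. The unknown $U=(\vr,\vm,S)$ consists of the density, the momentum and the total entropy. In $(0,T)\times\Om$ it obeys the following laws.
\begin{itemize}
\item \textbf{Balance of mass and momentum:}
\[
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\nabla p=0.
\]
\item \textbf{Balance of energy and entropy:}
\[
\partial_t\en+\Div\Big((\en+p)\frac{\vm}{\vr}\Big)=0,\qquad \partial_tS+\Div\Big(S\frac{\vm}{\vr}\Big)\ge0.
\]
\item \textbf{Equation of state:} with $\gamma>1$, $c_v=1/(\gamma-1)$ and temperature $\vartheta$,
\[
p=\vr\vartheta=\vr^\gamma\exp\Big(\frac{S}{c_v\vr}\Big),\qquad \en=\frac{|\vm|^2}{2\vr}+c_vp.
\]
\item \textbf{Wall and far field:} $\vm\cdot\nu=0$ on $\Gamma$, where the unit normal $\nu$ points \emph{into the gas}. At infinity we prescribe a constant state $U_\infty=(\vr_\infty,\vm_\infty,S_\infty)$ with $\vr_\infty>0$.
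\end{itemize}

Since the work of De Lellis and Sz\'ekelyhidi \cite{DS}, many weak solutions of the Euler equations have been built from oscillations. One may therefore ask whether an approximation scheme can reach a weak solution while it keeps oscillating. Feireisl and Hofmanov\'a \cite{FH1} showed that this is impossible for the isentropic system in $\R^d$. They also treated the complete system in bounded domains, when the energy of the approximation does not asymptotically exceed the initial energy of the limit.

Chaudhuri \cite{C} considered the complete system in $\R^d$ with merely bounded relative energy. His first theorem gives almost everywhere convergence, provided the initial densities converge weakly to the initial density of the limit and $S=0$ in the vacuum. His second theorem gives strong convergence of the energy, provided the specific entropy is bounded below.

Less is known in the presence of a wall. Feireisl \cite{F} imposes hypotheses that make the defect vanish near the boundary. Feireisl and Hofmanov\'a \cite{FH2} need no such hypothesis for isentropic flow outside a \emph{convex} body, and they use no boundary condition. To our knowledge, it has not been decided whether convexity is still needed once impermeability is taken into account.

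Our goal is to settle this question and to identify what replaces convexity when the layer at the wall is under control. Theorem \ref{th1} contains both theorems of \cite{C} under weaker hypotheses, and shows that convexity is necessary and sufficient. The counterexamples solve all the equations above exactly. They rely on a thin fast layer along the wall, which transmits tangential forces although the wall is frictionless. Theorem \ref{th2} shows that, once the suction exerted by such layers is excluded, the principle holds for a much larger class of obstacles, and it characterizes this class.

Several ingredients are borrowed. The reduction to a positive semidefinite divergence-free defect comes from \cite{FH1,C}, and the radial test fields of Lemma \ref{supp} from \cite{FH2}. Lemma \ref{ci} is a variant of the convex integration in \cite{DS}; see \cite{DFM} for variable density and \cite{CVY} for general Reynolds stresses. Expanding vector fields are the multipliers used by Strauss \cite{St} for the decay of waves. Morawetz, Ralston and Strauss \cite{MRS} constructed such fields for planar non-trapping obstacles, so the purely geometric equivalence of (b) and (c) in Theorem \ref{th2} should be seen as a form of their result. We prove it through a maximum principle modelled on the one for stationary varifolds \cite{SW}.

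The paper is arranged as follows.
\begin{enumerate}
\item Section 2 fixes the notation and the concepts of solution.
\item Section 3 describes the approximations and states the theorems.
\item Section 4 collects the lemmas on defect measures and on convex integration.
\item Section 5 treats approximations with no hypothesis at the wall.
\item Section 6 treats approximations with no loss of wall pressure.
\end{enumerate}

\section{Preliminaries}
\subsection{Notation}
We write $B_R=\{|x|<R\}$, and $\mathbb D\vp$ for the symmetric part of $\nabla\vp$. Inequalities between symmetric matrices refer to quadratic forms. The signed distance to $\Gamma$, positive in $\Om$, is $h$. It is smooth near $\Gamma$, and $\nabla h=\nu$ on $\Gamma$. We fix a smooth non-increasing function $\eta$ with $\eta=1$ on $(-\infty,\frac12]$ and $\eta=0$ on $[1,\infty)$.
\begin{itemize}
\item A vector field $\vp$ is \emph{tangent} if $\vp\cdot\nu=0$ on $\Gamma$, and \emph{outgoing} if $\vp\cdot\nu\ge0$ on $\Gamma$.
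\item A \emph{stress} is a Radon measure on $\Ov\Om$ with values in the positive semidefinite symmetric matrices.
\end{itemize}

We put $p=0$ if $\vr=0$, $S\le0$, and $|\vm|^2/\vr=0$, $\vm\otimes\vm/\vr=0$ if $\vr=0$, $\vm=0$. At the remaining points with $\vr\le0$ the functions $p$ and $|\vm|^2/\vr$ are $+\infty$. Both are then convex and lower semicontinuous, and $p$ is non-decreasing in $S$. For $\vr>0$ the pressure is strictly increasing in $S$ and strictly convex, since $p_{SS}>0$ and $\det\nabla^2p=(\gamma-1)p^2/(c_v^2\vr^4)$.

The relative energy is $\en(U|U_\infty)=\en(U)-\partial\en(U_\infty)\cdot(U-U_\infty)-\en(U_\infty)$, where $\partial_S\en(U_\infty)=\vartheta_\infty>0$. For $\vr>0$ a direct computation gives
\begin{equation}\label{rel}
\begin{split}
\en(U|U_\infty)={}&\frac\vr2\Big|\frac\vm\vr-\frac{\vm_\infty}{\vr_\infty}\Big|^2
+c_v\vr\Big(\vartheta-\vartheta_\infty-\vartheta_\infty\log\frac{\vartheta}{\vartheta_\infty}\Big)\\
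&+\vartheta_\infty\Big(\vr\log\frac{\vr}{\vr_\infty}-\vr+\vr_\infty\Big),
\end{split}
\end{equation}
and the three terms are non-negative. The relative energy is convex with a strict minimum at $U_\infty$, so it grows at least linearly. Hence
\begin{equation}\label{coer}
|U|+\en(U)\le C\big(1+\en(U|U_\infty)\big).
\end{equation}

\subsection{Weak solutions in an exterior domain}
For $U$ with locally integrable density and energy, set
\[
\F[U;\vp]=\int_0^T\!\!\int_\Om\Big[\vm\cdot\partial_t\vp+\frac{\vm\otimes\vm}{\vr}:\nabla\vp+p(\vr,S)\Div\vp\Big]\dd x\dd t.
\]
We use a very weak concept of solution in the convergence statements and a restrictive one in the counterexample.
\begin{Def}
\begin{itemize}
\item $U$ \emph{solves the momentum equation} if $\F[U;\vp]=0$ for all tangent $\vp\in C_c^\infty((0,T)\times\R^d;\R^d)$.
\item $U$ is a \emph{conservative weak solution} if it is bounded, $\inf\vr>0$, and for some initial state $U_0$ the following holds. First, $\F[U;\vp]=-\int_\Om\vm_0\cdot\vp(0)\dd x$ for all tangent $\vp\in C_c^\infty([0,T)\times\R^d;\R^d)$. Second,
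\[
\int_0^T\!\!\int_\Om\big[q(U)\partial_t\phi+\mathbf f(U)\cdot\nabla\phi\big]\dd x\dd t=-\int_\Om q(U_0)\phi(0)\dd x
\]
for all $\phi\in C_c^\infty([0,T)\times\R^d)$ and each of the pairs $(q,\mathbf f)=(\vr,\vm)$, $(\en,(\en+p)\vm/\vr)$, $(S,S\vm/\vr)$.
\end{itemize}
\end{Def}

\section{Approximate problems and main theorems}
\subsection{Consistent approximations and their limits}
A sequence of measurable fields $U_n=(\vr_n,\vm_n,S_n)$ is a \emph{consistent approximation} if it has the following two properties.
\begin{itemize}
\item \textbf{Consistency:} $\F[U_n;\vp]\to0$ for all tangent $\vp\in C_c^\infty((0,T)\times\R^d;\R^d)$.
\item \textbf{Sublinear growth of energy:} for some far field $U_\infty$,
\begin{equation}\label{growth}
\liminf_{R\to\infty}\frac{\mathcal E(R)}R=0,\qquad
\mathcal E(R)=\sup_n\operatorname*{ess\,sup}_{0<t<T}\int_{\Om\cap B_R}\en(U_n|U_\infty)\dd x.
\end{equation}
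\end{itemize}
Nothing is assumed about initial data or about the balance of mass, energy and entropy. Both approximation problems of \cite{C} are included, with $K=\emptyset$ and $\mathcal E$ bounded.

We call $U\in L^1_{\rm loc}((0,T)\times\Om)$ a \emph{limit} of $U_n$ if $U_n\to U$ in $\mathcal D'((0,T)\times\Om)$, or if $U_n$ generates a Young measure with barycenter $U$.

\begin{Def}\label{strong}
Let $G\subset\Ov\Om$ be relatively open. We say that $U_n\to U$ \emph{strongly in $G$} if, for each compact $G'\subset G$ and each $1\le q<\infty$,
\[
\big(\vr_n,\vm_n,p(\vr_n,S_n),\en(U_n)\big)\to\big(\vr,\vm,p(\vr,S),\en(U)\big)\quad\text{in }L^q(0,T;L^1(G')),
\]
and $S_n\to S$ in measure on the part of $(0,T)\times G'$ where $\vr>0$ or $S=0$.
\end{Def}

\subsection{Hypothesis at the wall}
For a smooth solution, $-\F[U;\vp]=\int_0^T\int_\Gamma p\,\vp\cdot\nu$. Thus $-\F$ measures the pressure on the wall. We say that \emph{no wall pressure is lost} if
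\begin{equation}\label{W}
\limsup_{n\to\infty}\F[U_n;\vp]\le\F[U;\vp]\quad\text{for all outgoing }\vp\in C_c^\infty((0,T)\times\R^d;\R^d).
\end{equation}
A more concrete condition is that no kinetic energy concentrates on the wall:
\begin{equation}\label{W0}
\lim_{\delta\to0}\limsup_{n\to\infty}\int_0^T\!\!\int_{\{0<h<\delta\}}\frac{|\vm_n|^2}{\vr_n}\dd x\dd t=0.
\end{equation}
No rate is required in \eqref{W0}, and oscillations near the wall are allowed. It holds, for example, if the kinetic energy density is uniformly bounded near $\Gamma$.

\begin{Def}
An \emph{expanding field} for $K$ is an outgoing $\vp\in C_c^\infty(\R^d;\R^d)$ with $\mathbb D\vp>0$ on $\Ov\Om\cap\conv K$. A \emph{double normal} is a segment $[A,B]\subset\Ov\Om$ with distinct ends $A,B\in\Gamma$ which is perpendicular to $\Gamma$ at both ends.
\end{Def}
If $K$ is star-shaped about $x_0$, then $x-x_0$, cut off far away, is an expanding field.

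\subsection{Main theorems}
\begin{Th}[\textbf{No hypothesis at the wall}]\label{th1}
Let $d=2,3$ and $\gamma>1$.
\begin{enumerate}
\item[(i)] If a limit $U$ of a consistent approximation $U_n$ solves the momentum equation, then $U_n\to U$ strongly in $\R^d\setminus\conv K$. In particular, the convergence is strong in $\Om$ if $K$ is empty or convex.
\item[(ii)] Suppose that $K$ is not convex and $\vm_\infty=0$. Then there are conservative weak solutions $U_n$ with constant specific entropy, equal to $U_\infty$ outside a fixed ball and with uniformly bounded relative energy, such that $U_n\to U_\infty$ weakly in $L^2_{\rm loc}([0,T]\times\Ov\Om)$, while no subsequence of $\vm_n$ converges almost everywhere.
\end{enumerate}
\end{Th}

\begin{Th}[\textbf{No loss of wall pressure}]\label{th2}
Let $d=2,3$ and $\gamma>1$. Consider consistent approximations $U_n$ with a limit $U$ that solves the momentum equation. For these, \eqref{W0} implies \eqref{W}, and the following are equivalent:
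\begin{enumerate}
\item[(a)] every such approximation satisfying \eqref{W} converges strongly in $\Ov\Om$;
\item[(b)] $K$ admits an expanding field.
\end{enumerate}
If $d=2$, they are also equivalent to:
\begin{enumerate}
\item[(c)] $K$ has no double normal.
\end{enumerate}
Moreover, for $d=2$ and arbitrary $K$, condition \eqref{W} implies strong convergence in the unbounded component of $\Om\setminus\Ov{\mathcal N}$, where $\mathcal N$ is the union of all double normals.
\end{Th}

\begin{Rem}
For $K=\emptyset$, Theorem \ref{th1}(i) gives the first theorem of \cite{C} without the hypothesis on the initial density, and adds strong convergence of the energy and the pressure. The hypothesis that $S=0$ in the vacuum is needed only for the convergence of $S_n$ in the vacuum.

The second theorem of \cite{C} follows as well. If $S_n\ge s_0\vr_n$, then $S\geq s_0\vr$, so $S=0$ in the vacuum. Moreover
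$\vr_n^\gamma+|S_n|^\gamma+|\vm_n|^{2\gamma/(\gamma+1)}\le C\en(U_n)$.
By Vitali's theorem, strong convergence then implies that $\vr_n,S_n$ converge in $L^q(0,T;L^\gamma(G'))$ and $\vm_n$ converges in $L^q(0,T;L^{2\gamma/(\gamma+1)}(G'))$.
\end{Rem}

\begin{Rem}
Condition \eqref{growth} cannot be relaxed to $\mathcal E(R)=O(R)$. Take $K=\emptyset$, $\vm_\infty=0$ and $0\ne\chi\in C_c^\infty(\R^{d-1})$. The shear flows
\[
\vr_n=\vr_\infty,\qquad \vm_n=\chi(x_2,\dots,x_d)\sin(nx_2)\,\mathbf e_1,\qquad S_n=S_\infty
\]
are smooth steady solutions with $\mathcal E(R)\le CR$. They converge to $U_\infty$ only weakly.
\end{Rem}

\section{Auxiliary results}
\subsection{Defect measures}
Let $U_n$ be a consistent approximation with limit $U$. By \eqref{coer}, $U_n$ and $\en(U_n)$ are bounded in $L^\infty(0,T;L^1(\Om\cap B_R))$ for every $R$. Passing to a subsequence, we may assume that $U_n$ generates a Young measure $\Nu$ (see \cite{B}), and that the quantities below have weak-$*$ limits, marked by a bar, as Radon measures on $[0,T]\times\Ov\Om$. Neither $U$ nor the sets on which we claim convergence depend on the subsequence. It therefore suffices to prove convergence along such subsequences. Define
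\[
\mathfrak K=\Ov{\Big(\frac{\vm\otimes\vm}\vr\Big)}-\frac{\vm\otimes\vm}\vr,\qquad
\mathfrak p=\Ov p-p(\vr,S),\qquad \mathfrak D=\mathfrak K+\mathfrak p\,\I,
\]
and $\Rey(E)=\mathfrak D([0,T]\times E)$.

\begin{Lemma}\label{defect}
The sequences $\vr_n,\vm_n$ converge weakly in $L^1_{\rm loc}([0,T]\times\Ov\Om)$ to $\vr=\langle\Nu;\tilde\vr\rangle$ and $\vm=\langle\Nu;\tilde\vm\rangle$. We have $\mathfrak K\ge0$, $\mathfrak p\ge0$, and for every interval $J\subset[0,T]$,
\begin{equation}\label{Dbound}
\tr\mathfrak D\big(J\times(\Ov\Om\cap B_R)\big)\le C|J|\,\mathcal E(R).
\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{rel}, $\vr_n\log\vr_n$ is locally bounded in $L^1$, so $\vr_n$ is locally equi-integrable. The same follows for $\vm_n$ and for the positive part of $S_n$, because
\[
|\vm|\le\sqrt{2\vr\,\en},\qquad S=c_v\vr\log\vartheta-\vr\log\vr\le2c_v\sqrt{\vr p}+1
\]
for $\vr>0$, while $\vm=0$ and $S\le0$ in the vacuum. This proves the first assertion.

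The sequence $\max\{S_n,-k\}$ is locally equi-integrable, so $\Ov S\le\langle\Nu;\max\{\tilde S,-k\}\rangle$. Letting $k\to\infty$ gives $\Ov S\le\langle\Nu;\tilde S\rangle$. In particular $\Ov S\le0$ on the boundary of $(0,T)\times\Om$. For either notion of limit we obtain
\begin{equation}\label{S}
\Ov S\le S\le\langle\Nu;\tilde S\rangle .
\end{equation}
Lower semicontinuity, Jensen's inequality and monotonicity in $S$ now yield
\begin{equation}\label{chain}
\Ov p\ge\langle\Nu;p\rangle\ge p\big(\vr,\langle\Nu;\tilde S\rangle\big)\ge p(\vr,S).
\end{equation}
Thus $\mathfrak p\ge0$. The same argument for the convex functions $|\vm\cdot\xi|^2/\vr$ gives $\mathfrak K\ge0$. Finally, by \eqref{S},
\[
\tfrac12\tr\mathfrak K+c_v\mathfrak p=\Ov{\en(\cdot|U_\infty)}-\en(U|U_\infty)+\vartheta_\infty(\Ov S-S)\le\Ov{\en(\cdot|U_\infty)},
\]
which implies \eqref{Dbound}.
\end{proof}

Consequently, for all $\vp\in C_c^\infty((0,T)\times\R^d;\R^d)$,
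\begin{equation}\label{limF}
\F[U_n;\vp]-\F[U;\vp]\to\int\nabla\vp:\dd\mathfrak D .
\end{equation}
Take test fields $\psi(t)\vp(x)$ with $0\le\psi\nearrow1$ and use \eqref{Dbound}. If $U$ solves the momentum equation, we get
\begin{equation}\label{eq}
\int\nabla\vp:\dd\Rey=0\quad\text{for all tangent }\vp\in C_c^\infty(\R^d;\R^d).
\end{equation}
If \eqref{W} holds, we get
\begin{equation}\label{push}
\int\nabla\vp:\dd\Rey\le0\quad\text{for all outgoing }\vp\in C_c^\infty(\R^d;\R^d).
\end{equation}

\subsection{Support of the defect and strong convergence}
\begin{Lemma}\label{conv}
If $\Rey$ vanishes on a relatively open set $G\subset\Ov\Om$, then $U_n\to U$ strongly in $G$.
\end{Lemma}
\begin{proof}
On $[0,T]\times G$ we have $\mathfrak K=0$ and equality throughout \eqref{chain}. At almost every point with $\vr>0$, strict monotonicity gives $S=\langle\Nu;\tilde S\rangle$, and strict convexity gives $(\tilde\vr,\tilde S)=(\vr,S)$ $\Nu$-almost surely. Then $\mathfrak K=0$ gives $\langle\Nu;|\tilde\vm|^2\rangle=|\vm|^2$, so $\Nu=\delta_U$.

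Where $\vr=0$, we have $\tilde\vr=0$ almost surely. Since $\langle\Nu;\en\rangle<\infty$, also $\tilde\vm=0$ and $\tilde S\le0$. If in addition $S=0$, then \eqref{S} forces $\tilde S=0$. Hence $S_n$ converges as required. The equi-integrable sequences $\vr_n,\vm_n$ converge locally in measure, and thus locally in $L^1$.

Let $f$ stand for $p$ or $\en$. Then $(f(U)-f(U_n))^+\to0$ locally in measure: use continuity where $\vr>0$, and $f(U)=0$ where $\vr=0$. This sequence is dominated by $f(U)$. For $0\le\phi\in C_c(G)$ it follows that
\[
\iint\phi\,|f(U_n)-f(U)|=\iint\phi\,\big(f(U_n)-f(U)\big)+2\iint\phi\,\big(f(U)-f(U_n)\big)^+\to0 .
\]
Interpolation with the uniform bound in time gives every $q<\infty$.
\end{proof}

\begin{Lemma}\label{supp}
If $U$ solves the momentum equation, then $\Rey$ is supported in $\Ov\Om\cap\conv K$.
\end{Lemma}
\begin{proof}
Let $K\subset\{|x-x_0|<r\}$. Choose a bounded smooth $\beta$ with $\beta=0$ on $[0,r]$ and $\beta'>0$ on $(r,\infty)$, and set
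\[
\vp(x)=\beta(|x-x_0|)\frac{x-x_0}{|x-x_0|}.
\]
Then $\nabla\vp\ge0$ everywhere, and $\nabla\vp>0$ for $|x-x_0|>r$. Let $0\le\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Testing \eqref{eq} with $\zeta(x/R)\vp$ and using \eqref{Dbound}, we find
\[
\int_{B_{R/2}}\nabla\vp:\dd\Rey\le C\,\frac{\mathcal E(R)}R .
\]
By \eqref{growth}, $\Rey$ vanishes on $\{|x-x_0|>r\}$. These sets cover $\R^d\setminus\conv K$.
\end{proof}

\subsection{Convex integration}
\begin{Lemma}\label{ci}
Let $O\subset\R^{1+d}$ be bounded and open. Let $r$ and the symmetric matrix field $\mathbb M$ be bounded and continuous on $O$, with $\inf r>0$ and $\mathbb M>0$. For every $\delta>0$ there is $\vm\in L^\infty(\R^{1+d};\R^d)$, vanishing outside $O$, such that $\|\vm\|_{H^{-1}(\R^{1+d})}\le\delta$, $|\vm|^2=r\tr\mathbb M$ a.e.\ in $O$, and
\[
\Div\vm=0,\qquad\partial_t\vm+\Div\Big[\mathbf 1_O\Big(\frac{\vm\otimes\vm}r-\mathbb M\Big)\Big]=0\quad\text{in }\mathcal D'(\R^{1+d}).
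\]
\end{Lemma}
\begin{proof}
Call $(\vv,\mathbb G)\in C_c^\infty(O)$ a subsolution if $\mathbb G$ is symmetric and traceless and
\[
\Div\vv=0,\qquad\partial_t\vv+\Div\mathbb G=0,\qquad\mathbb H:=\mathbb M+\mathbb G-\frac{\vv\otimes\vv}r>0\ \text{ in }O.
\]
The pair $(0,0)$ is a subsolution. Since $\tr\mathbb H=\tr\mathbb M-|\vv|^2/r$, both $\vv$ and $\mathbb H$ are bounded uniformly over all subsolutions.

Given a subsolution and a small cube in $O$, freeze $r,\vv,\mathbb H$ at the center. Let $\xi$ be a unit eigenvector for the largest eigenvalue of $\mathbb H$, and write $\vv=(\vv\cdot\xi)\xi+r\alpha k$ with a unit vector $k\perp\xi$. Let $0\le\chi\le1$ be a cut-off in the cube, equal to $1$ on half of its volume. With $\theta=N(k\cdot x-\alpha t)$ set
\[
\mathbf z=-\lambda N^{-3}(\xi\otimes k-k\otimes\xi)\nabla(\chi\sin\theta),\qquad\vw=\Delta\mathbf z,\qquad\mathbb G'=-2\partial_t\mathbb D\mathbf z .
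\]
As $\Div\mathbf z=0$, the pair $(\vw,\mathbb G')$ satisfies all the linear constraints. With $\mu=\lambda\chi\cos\theta$,
\[
\vw=\mu\xi+O(N^{-1}),\qquad\mathbb G'=\alpha\mu(\xi\otimes k+k\otimes\xi)+O(N^{-1}).
\]
Adding this pair changes the frozen $\mathbb H$ into $\mathbb H-r^{-1}(\mu^2+2\mu\,\vv\cdot\xi)\,\xi\otimes\xi+O(N^{-1})$. This is at least $\frac12\mathbb H+O(N^{-1})$ if $\lambda=c_0\tr\mathbb H$, where $c_0>0$ depends only on the bounds for $r$ and $\mathbb M$.

Do this on a sufficiently fine grid of cubes filling a sufficiently large compact part of $O$. By uniform continuity, for all large $N$ we obtain a new subsolution whose increment satisfies $\|\vw\|_{L^2}^2\ge c\int_O(\tr\mathbb H)^2$, with $c>0$ independent of the subsolution. Moreover $\vw\to0$ weakly in $L^2$ as $N\to\infty$.

Starting from $(0,0)$, we can thus choose subsolutions $(\vv^j,\mathbb G^j)$ whose increments $\vw^j=\vv^j-\vv^{j-1}$ satisfy
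\[
\|\vw^j\|^2_{L^2}\ge c\int_O(\tr\mathbb H^{j-1})^2,\quad\|\vw^j\|_{H^{-1}}\le2^{-j}\delta,\quad|(\vw^i,\vw^j)_{L^2}|\le2^{-i-j}\ \ (i<j).
\]
Since $\vv^j$ is bounded, $\sum\|\vw^j\|_{L^2}^2<\infty$ and $\vv^j$ converges in $L^2$ to some $\vm$. Hence $\mathbb H^j\to0$ in $L^2$, that is, $\mathbb G^j\to\mathbf 1_O(\vm\otimes\vm/r-\mathbb M)$. All assertions follow.
\end{proof}

\section{Approximations with no hypothesis at the wall}
Part (i) of Theorem \ref{th1} follows from Lemmas \ref{conv} and \ref{supp}. Only test fields supported in $\Om$ were used, so this part does not depend on the boundary condition.

For part (ii), let $K$ be non-convex and $\vm_\infty=0$. We build a stress satisfying \eqref{eq}, spread its singular part over a thin layer, and realize it by exact solutions.

\subsection{Chords and Killing fields}
A \emph{chord} is an open segment $\sigma=(A,B)\subset\Om$ with distinct ends on $\Gamma$. It is \emph{transversal} if its direction $\tau=(B-A)/|B-A|$ is not tangent to $\Gamma$ at either end. Chords exist because $K$ is not convex.

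Every chord is a limit of transversal chords. Indeed, choose interior points $A_k\to A$ and $B_k\to B$ of $K$ such that $[A_k,B_k]$ is nowhere tangent to $\Gamma$. This is possible by Sard's theorem for the radial projection of $\Gamma$ from $A_k$. The component of $[A_k,B_k]\cap\Om$ containing the midpoint is transversal and converges to $\sigma$.

Let $\mathcal K$ be the finite-dimensional space of Killing fields of the closed manifold $\Gamma$. For $X\in\mathcal K$ put $\ell_\sigma(X)=\tau\cdot(X(B)-X(A))$.

\begin{Lemma}\label{killing}
If $X\in\mathcal K$ and $\ell_\sigma(X)\ge0$ for all transversal chords, then $\ell_\sigma(X)=0$ for all transversal chords.
\end{Lemma}
\begin{proof}
By density, $\ell_\sigma(X)\ge0$ for all chords. Extend $X$ to $\vp\in C_c^\infty(\R^d;\R^d)$. Its flow $\Phi_t$ preserves $\Ov\Om$ and acts on $\Gamma$ by isometries. For $A,B\in\Gamma$ let $L(A,B)$ be the least length of a curve joining them in $\Ov\Om$. This function is finite and continuous.

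Let $c$ be a minimizing curve, parametrized by arclength. Its components in $\Om$ are chords. At almost every other parameter $c'$ is tangent to $\Gamma$, so $c'\cdot(\nabla\vp)c'=0$ by the Killing property. Therefore
\[
\frac{\dd}{\dd t}\Big|_{t=0}\operatorname{length}(\Phi_t\circ c)=\int c'\cdot(\nabla\vp)c'\dd s=\sum_{\sigma\subset c}\ell_\sigma(X)\ge0 .
\]
Thus $L(\Phi_{-t}A,\Phi_{-t}B)\le L(A,B)+o(t)$ as $t\searrow0$, for every pair $(A,B)$. Hence the Lipschitz function $t\mapsto L(\Phi_tA,\Phi_tB)$ is non-decreasing. Its integral over $\Gamma\times\Gamma$ is constant, since $\Phi_t$ preserves the surface measure. By continuity, the function is constant for every pair. For a transversal chord $\sigma=(A,B)$ it equals $|\Phi_tA-\Phi_tB|$ for small $|t|$, and its derivative at $0$ is $\ell_\sigma(X)$.
\end{proof}

\subsection{A stress balanced by the wall}
Let $\sigma$ be a transversal chord with midpoint $x_0$. For small $y\perp\tau$, the parallel chord $\sigma_y=(A_y,B_y)$ through $x_0+y$ is transversal and depends smoothly on $y$. Let $\chi\ge0$, $\chi\not\equiv0$, be smooth and compactly supported in this range of $y$. The field equal to $\chi(y)\,\tau\otimes\tau$ on $[A_y,B_y]$, and to zero elsewhere, is called a \emph{tube}. A tube $\mathbb Q$ is smooth on $\Ov\Om$, positive semidefinite and divergence-free, and
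\begin{equation}\label{tube}
\int_\Om\mathbb Q:\nabla\vp\dd x=-\int_\Gamma\mathbb Q\nu\cdot\vp=\int\chi(y)\,\tau\cdot\big(\vp(B_y)-\vp(A_y)\big)\dd y .
\end{equation}

\begin{Lemma}\label{balance}
There are a non-empty finite sum of tubes $\mathbb Q$ and a smooth symmetric field $\mathbb A\ge0$ on $\Gamma$ with $\mathbb A\nu=0$, such that
\begin{equation}\label{QA}
\int_\Om\mathbb Q:\nabla\vp\dd x+\int_\Gamma\mathbb A:\nabla\vp=0\quad\text{for all smooth tangent }\vp .
\end{equation}
\end{Lemma}
\begin{proof}
As $\mathbb Q$ ranges over non-empty finite sums of tubes, the functionals $X\mapsto-\int_\Gamma\mathbb Q\nu\cdot X$ form a non-empty convex subset of $\mathcal K^*$. Suppose it does not contain $0$. By proper separation in finite dimensions, there is $X\in\mathcal K$ on which all these functionals are non-negative and one is positive. Concentrating $\chi$ in \eqref{tube} gives $\ell_\sigma(X)\ge0$ for all transversal chords. By Lemma \ref{killing} and \eqref{tube}, all the functionals then vanish on $X$, a contradiction.

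So for some $\mathbb Q$ the tangential part of $\mathbb Q\nu$ is orthogonal to $\mathcal K$ in $L^2(\Gamma)$. Let $\mathbb D_\Gamma$ be the symmetrized covariant derivative on $\Gamma$. Its symbol is injective, so $\mathbb D_\Gamma^*\mathbb D_\Gamma$ is elliptic and self-adjoint, with kernel $\mathcal K$. The Fredholm alternative gives a smooth $Y$ with
\[
\int_\Gamma\mathbb D_\Gamma Y:\mathbb D_\Gamma X=\int_\Gamma\mathbb Q\nu\cdot X\quad\text{for all tangent }X.
\]
Take $\mathbb A=\mathbb D_\Gamma Y+C(\I-\nu\otimes\nu)$ with $C$ large. The added term does not affect \eqref{QA}, because $\int_\Gamma\Div_\Gamma X=0$.
\end{proof}

\subsection{Thickening of the wall stress}
Extend $\mathbb A$ constantly along the normals to a neighbourhood of $\Gamma$, so that $\mathbb A\nabla h=0$. With $\mathbf b=\Div\mathbb A$, set
\[
\mathbb B=\mathbf b\otimes\nabla h+\nabla h\otimes\mathbf b-(\mathbf b\cdot\nabla h)\nabla h\otimes\nabla h,
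\]
so that $\mathbb B\nabla h=\mathbf b$. Write $p_\infty=p(\vr_\infty,S_\infty)$. After multiplying $\mathbb Q$ and $\mathbb A$ by a small positive constant, we have $|\mathbb B|\le p_\infty/4$ near $\Gamma$. Fix $R_0$ with $K\subset B_{R_0}$, and let $D=\Om\cap B_{R_0}$. For small $\ep>0$ define
\[
\Sigma^0_\ep=\mathbb Q-\ep^{-1}\eta'(h/\ep)\,\mathbb A+\eta(h/\ep)\,\mathbb B .
\]
The singular terms in its divergence cancel:
\[
\mathbf f_\ep:=\Div\Sigma_\ep^0=\eta(h/\ep)\Div\mathbb B,\qquad\|\mathbf f_\ep\|_{L^4(D)}\le C\ep^{1/4}.
\]
For smooth tangent $\vp$, integration by parts gives
\[
\int_D\Sigma^0_\ep:\nabla\vp=-\int_D\mathbf f_\ep\cdot\vp-\int_\Gamma(\mathbb Q+\mathbb B)\nu\cdot\vp .
\]
As $\ep\to0$, the left side tends to the expression in \eqref{QA}, which is zero. The last integral does not depend on $\ep$, so it vanishes. In particular, $\mathbf f_\ep$ is orthogonal to all tangent infinitesimal rigid motions.

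By Korn's inequality there is a unique tangent $\vw_\ep\in H^1(D)$, orthogonal to those motions, with
\[
\int_D\mathbb D\vw_\ep:\nabla\vp=\int_D\mathbf f_\ep\cdot\vp\quad\text{for all tangent }\vp\in H^1(D).
\]
This is the Lam\'e system with the slip condition on $\Gamma$ and the traction-free condition on $\partial B_{R_0}$. Both satisfy the complementing condition, since a decaying solution of either homogeneous half-space problem has $\mathbb D\vw=0$ by integration by parts. Elliptic regularity \cite{ADN} gives $\vw_\ep\in C^\infty(\Ov D)$ and $\|\vw_\ep\|_{W^{2,4}}\le C\|\mathbf f_\ep\|_{L^4}$. As $d<4$, it follows that $\delta_\ep:=\|\mathbb D\vw_\ep\|_{L^\infty}\to0$.

Put $\Sigma_\ep=p_\infty\I+\Sigma_\ep^0+\mathbb D\vw_\ep$ on $\Ov D$, and $\Sigma_\ep=p_\infty\I$ on the rest of $\Om$. Then
\begin{equation}\label{Sig}
\int_\Om\Sigma_\ep:\nabla\vp\dd x=0\quad\text{for all tangent }\vp\in C_c^\infty(\R^d;\R^d).
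\end{equation}
On $\Ov D$ we have $\Sigma_\ep\ge q_\ep\I$, where $q_\ep=p_\infty\big(1-\frac14\eta(h/\ep)\big)-\delta_\ep$. For small $\ep$, $q_\ep-\ep\ge p_\infty/2$.

\subsection{Exact solutions and proof of Theorem \ref{th1}(ii)}
\paragraph{Choice of the density.}
Let $s_\infty=S_\infty/\vr_\infty$ and $P(r)=p(r,s_\infty r)=p_\infty(r/\vr_\infty)^\gamma$. To obtain the local energy balance we make the Bernoulli function
\[
\mathcal B(x,r)=\frac{\tr\Sigma_\ep(x)-dP(r)}{2r}+(c_v+1)\frac{P(r)}r
\]
piecewise constant. We have $r^2\partial_r\mathcal B=-\frac12\tr\Sigma_\ep(x)+\kappa r^\gamma$ for a constant $\kappa$. Since $\tr\Sigma_\ep>0$, this vanishes for at most one $r>0$. By the implicit function theorem, near each point of $\Ov D$ there is a smooth function $r(x)$ with $q_\ep-\ep<P(r)<q_\ep$ and $\mathcal B(x,r(x))$ constant.

Covering $\Ov D$ by finitely many balls, we obtain disjoint open sets $D_1,\dots,D_J$ that fill $D$ up to a null set, and a function $\vr_\ep$, smooth on each of them, such that
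\begin{equation}\label{dens}
q_\ep-\ep<P(\vr_\ep)<q_\ep,\qquad\mathcal B(x,\vr_\ep(x))=\mathcal B_j=\text{const}\quad\text{in }D_j .
\end{equation}
In particular $\mathbb M_\ep:=\Sigma_\ep-P(\vr_\ep)\I>0$ in $D_j$. Set $\vr_\ep=\vr_\infty$ outside $D$, and $S_\ep=s_\infty\vr_\ep$.

\paragraph{Choice of the momentum.}
Apply Lemma \ref{ci} on $(0,T+1)\times D_j$ with $r=\vr_\ep$, $\mathbb M=\mathbb M_\ep$ and $\delta=\ep/J$. Call the result $\vm^j$, and let $\vm_\ep=\sum_j\vm^j$. For $0<t<T+1$, the fields $\vr_\ep$, $S_\ep$ and $\en(U_\ep)$ are independent of time. Their fluxes are
\[
\vm_\ep,\qquad s_\infty\vm_\ep,\qquad\sum_j\mathcal B_j\vm^j,
\]
and these are divergence-free in all of $\R^d$. The momentum equation follows from Lemma \ref{ci} and \eqref{Sig}, because
\[
\frac{\vm_\ep\otimes\vm_\ep}{\vr_\ep}+P(\vr_\ep)\I=\Sigma_\ep+\sum_j\mathbf 1_{D_j}\Big(\frac{\vm^j\otimes\vm^j}{\vr_\ep}-\mathbb M_\ep\Big).
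\]
Move the origin of time to a Lebesgue point $t_\ep\in(0,1)$ of $t\mapsto\vm_\ep(t)\in L^2$ at which $|\vm_\ep|^2=\vr_\ep\tr\mathbb M_\ep$ a.e.\ in $D$. Then $U_\ep$ is a conservative weak solution on $(0,T)$.

\paragraph{The limit.}
By \eqref{dens}, $\vr_\ep\to\vr_\infty$ boundedly and almost everywhere. The integrals $\int_D\tr\mathbb M_\ep$ are bounded. So the relative energy is uniformly bounded, and $\vm_\ep$ is bounded in $L^\infty(0,T;L^2)$. The $H^{-1}$ bound gives $\vm_\ep\to0$ weakly. On the other hand,
\[
|\vm_\ep|^2=\vr_\ep\tr\mathbb M_\ep\to\vr_\infty\tr\mathbb Q\quad\text{a.e.\ in }(0,T)\times D,
\]
and $\tr\mathbb Q>0$ on a non-empty open set. An almost everywhere limit would have to agree with the weak limit, so no subsequence has one. Taking $\ep=1/n$ with $n$ large completes the proof. \qed

\begin{Rem}
For any non-empty $K$, the same construction works with $\mathbb Q=0$ and $\mathbb A=c(\I-\nu\otimes\nu)$. It gives conservative weak solutions that tend to $U_\infty$ while a fixed amount of energy concentrates on $\Gamma$. Thus \eqref{W} cannot be dropped from Theorem \ref{th2}, even for a ball.
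\end{Rem}

\section{Approximations with no loss of wall pressure}
We now prove Theorem \ref{th2}. In view of Theorem \ref{th1}(i) we may assume $K\ne\emptyset$. Put $H=\Ov\Om\cap\conv K$. A stress supported in $H$ and satisfying \eqref{push} will be called \emph{pushing}.

\subsection{Absence of concentration at the wall}
Assume \eqref{W0}. Then $\mathfrak K$ does not charge $[0,T]\times\Gamma$. By \eqref{limF}, $\int\nabla\vp:\dd\mathfrak D=0$ for tangent $\vp$. Take $\vp=\psi(t)\,h\,\eta(h/\ep)\nabla h$. Its gradient is bounded and tends pointwise to $\psi\,\mathbf 1_\Gamma\,\nu\otimes\nu$. Hence $\mathfrak p$ does not charge the wall either.

Now let $\vp$ be outgoing, and extend $a=\vp\cdot\nu\ge0$ constantly along the normals. The field $\vp-a\,\eta(h/\ep)\nabla h$ is tangent, so
\[
\int\nabla\vp:\dd\mathfrak D=\int\frac a\ep\,\eta'(h/\ep)\,\nabla h\otimes\nabla h:\dd\mathfrak D+\int\eta(h/\ep)\,\nabla(a\nabla h):\dd\mathfrak D .
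\]
The first term on the right is non-positive, and the second tends to zero as $\ep\to0$. Since this applies to every subsequence considered in Section 4, \eqref{limF} gives \eqref{W}.

\subsection{Equivalence of (a) and (b)}
We show that both are equivalent to the statement
\begin{equation}\label{nopush}
\text{the only pushing stress is zero.}
\end{equation}

If an expanding field exists, inserting it in \eqref{push} gives \eqref{nopush}. If none exists, then in $C(H;\R^{d\times d}_{\rm sym})$ the convex cone $\{\mathbb D\vp|_H:\vp\text{ outgoing}\}$ misses the open convex cone of positive definite fields. The Hahn--Banach theorem gives a non-zero measure that is non-positive on the first cone and non-negative on the second. It is a pushing stress. So (b) is equivalent to \eqref{nopush}.

Under \eqref{W} the defect $\Rey$ is pushing, by Lemma \ref{supp}. Hence \eqref{nopush} implies (a), by Lemma \ref{conv}.

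Conversely, let $\Rey\ne0$ be a pushing stress. It is a weak-$*$ limit of finite sums $\sum_i\mathbb M_i^2\delta_{x_i}$, with symmetric $\mathbb M_i>0$ and distinct points $x_i\in\Om$ in a fixed ball. Fix a divergence-free $\vv\in C_c^\infty(\R^d;\R^d)$ with $\int\vv\otimes\vv=\I$. A normalized sum of disjointly supported translates of the fields $\chi(|x|)(x_k\mathbf e_l-x_l\mathbf e_k)$, $k<l$, will do. The fields
\[
\mathbf u=\sum_i(r^d\det\mathbb M_i)^{-1/2}\,\mathbb M_i\,\vv\big(\mathbb M_i^{-1}(x-x_i)/r\big)
\]
are divergence-free. As $r\to0$, we have $\mathbf u\to0$ in $L^1$ and $\mathbf u\otimes\mathbf u\to\sum_i\mathbb M_i^2\delta_{x_i}$ weakly-$*$. A diagonal argument gives divergence-free $\mathbf u_n\in C_c^\infty(\Om)$, supported in a fixed ball, with $\mathbf u_n\to0$ in $L^1$ and $\mathbf u_n\otimes\mathbf u_n\to\Rey$ weakly-$*$.

Take $\vm_\infty=0$ and $U_n=(\vr_\infty,\sqrt{\vr_\infty}\,\mathbf u_n,S_\infty)$. Then
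\[
\F[U_n;\vp]-\F[U_\infty;\vp]\to\int_0^T\!\!\int\nabla\vp:\dd\Rey\dd t .
\]
The right side is non-positive for outgoing $\vp$, and hence zero for tangent $\vp$. So $U_n$ is a consistent approximation with limit $U_\infty$ that satisfies \eqref{W}. It also satisfies the mass and entropy equations exactly, and its energy is independent of time. However,
\[
\int_\Om\big(\en(U_n)-\en(U_\infty)\big)\dd x\to\tfrac12\tr\Rey(H)>0,
\]
so (a) fails.

\subsection{The planar case}
A double normal $[A,B]$ with direction $\tau$ carries the pushing stress $\tau\otimes\tau\,\mathcal H^1|_{[A,B]}$, since its action on $\nabla\vp$ is $-(\vp\cdot\nu)(A)-(\vp\cdot\nu)(B)$. Thus (b) implies (c). From now on $d=2$. We prove the converse by studying the largest possible support of a pushing stress.

\subsubsection{A maximum principle}
Let $Z\subset\Ov\Om$ be compact. A \emph{barrier} for $Z$ at $x_0\in Z$ is a smooth function $f$ near $x_0$ such that
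\begin{itemize}
\item $f|_Z$ has a local maximum at $x_0$;
\item $\nabla^2f(x_0)>0$, and $\nabla f(x_0)\cdot\nu(x_0)>0$ if $x_0\in\Gamma$.
\end{itemize}
The second condition persists near $x_0$. Subtracting a small multiple of $|x-x_0|^2$, we may always make the maximum strict. We call $Z$ \emph{braced} if it has no barrier.

\begin{Lemma}\label{mp}
The support $Z$ of a pushing stress $\Rey$ is braced.
\end{Lemma}
\begin{proof}
Let $f$ be a barrier with a strict maximum at $x_0$. Let $\zeta\ge0$ be a cut-off with sufficiently small support, equal to $1$ near $x_0$. Choose $c<f(x_0)$ with $f<c$ on $Z\cap\operatorname{supp}\nabla\zeta$, and a smooth non-decreasing $\beta$ vanishing exactly on $(-\infty,c]$. Then $\vp=\zeta\beta(f)\nabla f$ is outgoing, $\nabla\vp\ge0$ on $Z$, and $\nabla\vp(x_0)>0$. This contradicts \eqref{push}.
\end{proof}

A braced set lies in every closed disc containing $K$, for otherwise the squared distance from the center is a barrier. Let $W$ be the closure of the union of all braced sets. It is compact.

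It is also braced. Indeed, let $f$ be a barrier for $W$ with a strict maximum at $x_0$, and let $E$ be a small closed disc about $x_0$. Some braced set $Z$ contains a point of $E$ at which $f>\sup_{W\cap\partial E}f$. Then $f|_{Z\cap E}$ attains its maximum inside $E$, which gives a barrier for $Z$.

Maximality of $W$ has two consequences.
\begin{enumerate}
\item[(P1)] If $a,b\in W$ and $[a,b]\subset\Ov\Om$, then $[a,b]\subset W$.
\item[(P2)] If $a\in W\cap\Om$ and $b$ is a point of $K$ nearest to $a$, then $[a,b]\subset W$.
\end{enumerate}
In both cases $W\cup[a,b]$ is braced. It has no barrier at a point of $W$, and none inside the segment, by strict convexity of barriers. In (P2) it has none at $b$, because $a-b$ is a positive multiple of $\nu(b)$.

\subsubsection{The boundary of the maximal set}
\begin{Lemma}\label{dn}
Every point $x_0\in\Om\cap\partial W$ lies on a double normal.
\end{Lemma}
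\begin{proof}
By (P1), $W$ is convex near $x_0$, so it has a local supporting line there. Choose coordinates in which this line is the axis $\{x_2=0\}$ and $W$ lies locally below it. Call a point $x$ of the axis \emph{flat} if $x\in W$, if $W\subset\{x_2\le0\}$ near $x$, and if either $x\in\Om$ or $\nu_2(x)>0$. Thus $x_0$ is flat. Write $C_\delta=[-\delta,\delta]^2$.

\emph{Step 1: the flat points form an open subset of the axis.} Let $0$ be flat. Take $\delta$ so small that $W\cap C_\delta\subset\{x_2\le0\}$ and $\nu_2>0$ on $\Gamma\cap C_\delta$. Suppose $(-\delta,0)\notin W$. For small $\ep$, the function $f=x_2-\ep x_1+\ep^2|x|^2$ is negative on $W\cap\partial C_\delta$, while $f(0)=0$. So it is a barrier at its maximum point on $W\cap C_\delta$, which is impossible. Hence $(-\delta,0)\in W$, and likewise $(\delta,0)\in W$, for all small $\delta$. These points are flat.

\emph{Step 2: the ends.} Let $(A,B)$ be the maximal interval of flat points containing $x_0$. It is bounded, and $[A,B]\subset W$. By symmetry it suffices to show that the left end, which we place at $A=0$, lies on $\Gamma$ and satisfies $\nu_2(A)=0$.

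Suppose first that $A\in\Gamma$ and $\nu_2(A)<0$. A flat point $a$ near $A$ then lies in $\Om$, and the segment in (P2) leaves $a$ upwards. This contradicts flatness.

It remains to exclude that $A\in\Om$ or $\nu_2(A)>0$. In these cases, since $A$ is not flat, there are $w^k\in W$ with $w^k\to A$ and $w^k_2>0$. Let $a=(\delta,0)$ with $\delta>0$ small. By (P1) and flatness of $a$,
\begin{equation}\label{vis}
\text{no }w\in W\text{ with }w_2>0\text{ satisfies }[w,a]\subset\Ov\Om .
\end{equation}
This excludes $A\in\Om$. So $A\in\Gamma$, and $\nu_1(A)\ge0$ because $[A,B]\subset\Ov\Om$. If $\nu_1(A)>0$, then $h$ increases along $[w^k,a]$ for small $\delta$ and large $k$, again contradicting \eqref{vis}.

\emph{Step 3: the tangential case $\nu(A)=\mathbf e_2$.} For small $\delta$,
\[
\Ov\Om\cap C_\delta=\{x\in C_\delta:x_2\ge g(x_1)\},\qquad g(0)=0,\quad|g'|\le\tfrac14,\quad g\le0\text{ on }[0,\delta].
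\]
The set $V=W\cap C_\delta$ misses the bottom side of $C_\delta$. By \eqref{vis} it misses the top side, and $x_2\le0$ on $V\cap\{x_1\ge0\}$.

We claim that $V$ meets every line $x_1=c$ with $-\delta<c<0$. Otherwise $V\cap\{x_1>c\}$ is compact. For small $\ep$, the function $f=x_2-x_1+\ep|x|^2$ vanishes at $0$ and is negative on $V\cap\{x_1=\delta\}$. Its maximum over $V\cap\{x_1>c\}$ is therefore attained inside $C_\delta$. There it is a barrier, since $(-1,1)\cdot(-g',1)\ge\frac34$. This proves the claim.

Let $w$ maximize $x_2/(\delta-x_1)$ on $V\cap\{x_1\le0\}$. The points $w^k$ show that $w_2>0$. Over each $c\in(w_1,0)$ the segment $[w,a]$ passes through or above a point of $V$, and so it lies in $\Ov\Om$ there. Over $[0,\delta]$ it lies in $[0,\delta]^2\subset\Ov\Om$. This contradicts \eqref{vis}.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{th2}}
Suppose (b) fails. Then there is a non-zero pushing stress, and $W\ne\emptyset$ by Lemma \ref{mp}. We claim that $W$ meets $\Om$. If not, let $\Gamma_0$ be a component of $\Gamma$ that meets $W$.
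\begin{itemize}
\item If $\Gamma_0\subset W$, then $|x|^2$ is a barrier at a point of $\Gamma_0$ farthest from the origin. Here we use that $\Om$, being connected and unbounded, lies outside the curve $\Gamma_0$.
\item Otherwise, place the origin at an end of an arc of $\Gamma_0\setminus W$, and let $\tau$ be the unit tangent pointing into that arc. Then $(\tau+\nu(0))\cdot x+|x|^2$ is a barrier at $0$.
\end{itemize}
Both are impossible, so $W\cap\Om\ne\emptyset$. As $\Om$ is connected and unbounded, $\Om\cap\partial W\ne\emptyset$, and Lemma \ref{dn} gives a double normal. Hence (c) implies (b).

Finally, let $K$ be arbitrary. By Lemma \ref{dn}, the unbounded component $G$ of $\Om\setminus\Ov{\mathcal N}$ misses $\partial W$, and therefore it misses $W$. Under \eqref{W} the defect $\Rey$ is supported in $W$ by Lemma \ref{mp}. Lemma \ref{conv} gives strong convergence in $G$. \qed

\begin{Rem}
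The counterexamples of Section 6.2 are approximate solutions, and what fails for them is convergence of the energy. Almost everywhere convergence may survive without (b). For two disjoint balls with centers $c_1,c_2$, the field $\nabla(|x-c_1|+|x-c_2|)$, a multiplier familiar from wave scattering (cf.\ \cite{L}), is outgoing. Its gradient is positive semidefinite, and positive definite off the line through the centers. Under \eqref{W} the convergence is therefore strong off that line. We do not characterize the obstacles for which \eqref{W} forces only almost everywhere convergence.
\end{Rem}

\end{document}
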